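\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\om}{\omega}

\begin{document}

\title[Equivalence of presentations of pseudodistributive laws]{A short proof of the equivalence of presentations of pseudodistributive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walker showed that the pseudomonoidal, decagon, pseudoalgebra, no-iteration and warping forms of a pseudodistributive law are all equivalent to compatible extensions to the Kleisli bicategory. We give a short equational proof, by arranging these forms in a chain of fully faithful functors whose composite is essentially surjective. That five axioms suffice in the pseudomonoidal form is shown directly by cancellation. We also find that one of the four axioms in each of the last three forms is redundant.
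\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two monads $(T,u,m)$ and $(P,\eta,\mu)$ on a category need not compose. Beck \cite{Beck} showed that they do compose given a distributive law, which is a natural transformation $\lambda\colon TP\to PT$ making two triangles and two pentagons commute. Such a law amounts to an extension of $T$ to the Kleisli category of $P$. Since the extended monad can also be given by an operator $f\mapsto f^*$, in the no-iteration form of Manes \cite{Manes}, distributive laws have several further presentations \cite{MW10}.

For pseudomonads, Beck's diagrams are filled by invertible modifications, and these need axioms. Marmolejo \cite{Mar} gave nine, which Marmolejo and Wood \cite{MW08} reduced to eight. Cheng, Hyland and Power \cite{CHP} related such laws to extensions to the Kleisli bicategory. Walker \cite{Walker} reduced the axioms to five, introduced four more presentations, and showed that all are equivalent to compatible extensions. This is Theorem \ref{main} below.

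Walker's argument runs around a cycle of functors, two of which are taken from the literature: the equivalence of eight-axiom laws with extensions, and the equivalence of the two forms of pseudomonad \cite{MW13}. To get from five axioms to eight, it builds the extended pseudomonad out of a decagon, and translates the coherence of that pseudomonad back through a sequence of large pasting diagrams.

The proof given here uses neither of those equivalences and no pasting diagrams. We work in the Kleisli bicategory, where each axiom takes one line. There are three steps.
\begin{enumerate}
\item The omitted axioms follow from the five by cancellation. Two of them say that an invertible idempotent is an identity. The other three are checked after applying a faithful functor.
\item Whatever is forgotten in passing from one presentation to the next is given by a formula in what remains. So the presentations form a chain of fully faithful functors.
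\item The composite of the chain is essentially surjective, because a 2-cell between maps of free algebras is determined by its restriction along the unit.
\end{enumerate}
Every functor in the chain is then an equivalence, and none has to be inverted separately. We quote only the Kleisli construction, the Yoneda lemma, and standard coherence results for pseudofunctors and for a single pseudomonad.

\subsection{Structure of the paper}

Section \ref{psm} fixes notation, states the quoted results and defines compatible extensions. Section \ref{pres} gives Walker's five definitions in this notation. Section \ref{equiv} proves the theorem, and shows on the way that one of Walker's compatibility axioms can be dropped (Lemma \ref{ic1}).

\section{Acknowledgments}

The theorem and the five definitions are Walker's \cite{Walker}. So are the functors along the chain, and the formulas for recovering the pentagons and the pseudonaturality of $\alpha$. Reading the full list of axioms as those of a lifted or extended pseudomonad goes back to \cite{Mar,CHP}; see also \cite{GL}. The cancellation method is Kelly's \cite{Kelly}. The redundancy of \eqref{W6} and \eqref{W7} is due to Marmolejo and Wood \cite{MW08}, and the analogue of the latter for monoidal functors is in \cite{Kock}. The proof of \eqref{W8} is the folklore argument that a pseudonatural transformation needs no unit axiom. Subsection \ref{surj} adapts the algebra morphisms of \cite{MW13}, and the use of the universal property of the unit in \cite{FGHW,ASS}.

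\section{Pseudomonads}\label{psm}

\subsection{Kleisli notation}\label{yoneda}

Fix pseudomonads $(T,u,m)$ and $(P,\eta,\mu)$ on a 2-category $\CC$. Let $\KK$ be the Kleisli bicategory of $P$ \cite{CHP,FGHW}. It has the objects of $\CC$, hom-categories $\KK(X,Y)=\CC(X,PY)$, and composition $gf=\mu\cdot Pg\cdot f$. The Kleisli pseudofunctor $J\colon\CC\to\KK$ sends $a$ to $\eta\cdot a$.

We omit $J$ and call the 1-cells of $\CC$ \emph{pure}. The letters $a,b,k,l$ denote pure 1-cells, and $f,g,h,x,y$ arbitrary 1-cells of $\KK$. A dot is composition in $\CC$, juxtaposition is horizontal composition in $\KK$, and $\circ$ is vertical composition. Thus $bfa\cong Pb\cdot f\cdot a$. A functor symbol applies only to the next term. We drop the subscripts of $u$ and $m$, and put $k^T=m\,Tk$ for $k\colon X\to TY$.

Pseudonatural transformations $\lambda\colon TP\to PT$ and $\alpha\colon TPT\to PT$ give functors
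\begin{align*}
S&\colon\KK(X,Y)\to\KK(TX,TY), & Sf&=\lambda_Y\cdot Tf,\\
(-)^*&\colon\KK(X,TY)\to\KK(TX,TY), & f^*&=\alpha_Y\cdot Tf.
\end{align*}
These are pseudonatural in $X,Y\in\CC$, so they come with natural invertible \emph{constraints}
\begin{gather}
S(fa)\to Sf\,Ta,\qquad S(bf)\to Tb\,Sf,\label{conS}\\
\beta^{f,a}\colon(fa)^*\to f^*\,Ta,\qquad\gamma^{b,f}\colon(Tb\,f)^*\to Tb\,f^*.\label{constar}
\end{gather}
A family of 2-cells indexed by strings of 1-cells is \emph{equivariant} if it is natural and commutes with the constraints at each object of the string. For a family $\om^{g,f}\colon S(gf)\to Sg\,Sf$ this means that, with the constraints inserted,
\[
\om^{g,fa}=\om^{g,f}\,Ta,\qquad\om^{ga,f}=\om^{g,af},\qquad\om^{ag,f}=Ta\,\om^{g,f}.
\]

The bicategorical Yoneda lemma \cite{Street} says that evaluation at the identity is an equivalence from the category of pseudonatural transformations $\CC(-,A)\to F$ to $FA$, pseudonaturally in $A$ and $F$. Applying it to one variable at a time, starting at the source of the string, gives two facts.
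\begin{itemize}
\item The assignments $\lambda\mapsto S$ and $\alpha\mapsto(-)^*$ are equivalences onto the categories of pseudonatural families of functors.
\item Equivariant families correspond bijectively to modifications, by evaluation at the \emph{generic} string. In that string a pure variable is an identity, and any other variable, with target $Y$, is $1_{PY}\in\KK(PY,Y)$.
\end{itemize}
In particular, an equation between equivariant families holds as soon as it holds at the generic string.

\subsection{Canonical cells}

Consider formal expressions built from variables, $u$ and $m$, using composition and the operators at hand. A 2-cell between two of them is \emph{canonical} if it is formally built from the following cells and their inverses:
\begin{enumerate}
\item[(a)] the structure cells of $\KK$, of $J$, and of the pseudomonad $T$ on $\CC$;
\item[(b)] the constraints \eqref{conS} and the cells $\om_2^a\colon Sa\to Ta$, when we are given a pseudonatural $S$ and an equivariant invertible $\om_2$;
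\item[(c)] the cells $\om_4^{g,f}\colon S(gf)\to Sg\,Sf$, once we know that $\om_4$ and $\om_2^1$ make $S$ a pseudofunctor, and that $\om_4^{g,f}$ is canonical in sense (b) when $g$ or $f$ is pure.
\end{enumerate}

\begin{lem}\label{coh}
Canonical cells with the same formal source and target are equal.
\end{lem}

\begin{proof}
Formal diagrams of constraints of bicategories and pseudofunctors commute \cite[Chapter 2]{Gurski}, so these may be ignored. In a pure expression, pseudonaturality moves the variables ahead of every $u$ and $m$, compatibly with the modifications of $T$. The claim is then Lack's coherence theorem \cite{Lack}: parallel formal pastings of the three modifications of a pseudomonad, and of the interchange cells of its unit and multiplication, are equal.

In a general expression, apply the cells in (b) and (c) from left to right until none applies. Overlapping steps give the same result, by pseudonaturality of $S$, equivariance of $\om_2$ and the hypotheses in (c). So each expression has a well-defined isomorphism to a reduced one. By naturality, these isomorphisms turn a canonical cell into one which acts only within the pure parts of the reduced expression, and there the first case applies.
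\end{proof}

\noindent\textbf{Convention.} We omit canonical cells from equations. Thus $\sigma=1$ means that $\sigma$ equals the canonical cell with the same boundary. We display $\om_2$ and $\om_4$ where a definition calls for them, and we display $\beta$ and $\gamma$ whenever $\alpha$ is arbitrary.

\subsection{Extensions in pseudomonoidal and no-iteration form}

Each of the two forms of pseudomonad gives a notion of extension of $T$ to $\KK$ compatible with $J$. As in \cite{Walker}, an extension agrees with $T$ on objects.

\begin{defn}
A \emph{pseudomonoidal extension} is a pseudomonad $S$ on $\KK$, with $SX=TX$ and with unit and multiplication components $u_X$ and $m_X$, together with natural isomorphisms $\om_2^a\colon Sa\to Ta$. These must identify the structure cells of $S$ at pure 1-cells, and the three modifications of $S$, with those of $T$.
\end{defn}

\begin{defn}\label{noitext}
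A \emph{no-iteration extension} consists of functors $(-)^*\colon\KK(X,TY)\to\KK(TX,TY)$ and natural isomorphisms
\[
\psi^f\colon f\to f^*u,\qquad\xi^k\colon k^*\to k^T,\qquad\Psi^{g,f}\colon(g^*f)^*\to g^*f^*
\]
such that
\begin{gather}
g^*\xi^u\circ\Psi^{g,u}\circ(\psi^g)^*=1,\tag{I1}\label{I1}\\
\Psi^{h,g}f^*\circ\Psi^{h^*g,f}=h^*\Psi^{g,f}\circ\Psi^{h,g^*f}\circ(\Psi^{h,g}f)^*,\tag{I2}\label{I2}\\
\xi^ku\circ\psi^k=1,\tag{IC1}\label{IC1}\\
\xi^l\xi^k\circ\Psi^{l,k}=\xi^{l^Tk}\circ(\xi^lk)^*.\tag{IC2}\label{IC2}
\end{gather}
\end{defn}

Neither definition involves constraints or equivariance. Axioms \eqref{I1} and \eqref{I2} are the triangle and pentagon of a no-iteration pseudomonad on $\KK$, whose cell $u^*\to1$ is $\xi^u$. By \cite[Lemma 3.2]{FGHW} (see also \cite{LS}), these two axioms alone imply Kelly's identities
\begin{gather}
\xi^uu\circ\psi^u=1,\tag{K1}\label{K1}\\
\xi^uf^*\circ\Psi^{u,f}=(\xi^uf)^*,\tag{K2}\label{K2}\\
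\Psi^{g,f}u\circ\psi^{g^*f}=g^*\psi^f.\tag{K3}\label{K3}
\end{gather}

\section{Presentations of pseudodistributive laws}\label{pres}

We now state Walker's definitions, writing each modification as an equivariant family. Evaluating an axiom at the generic string gives the pasting diagram of \cite{Walker} with the indicated label.

\subsection{Pseudomonoidal definition}

\begin{defn}
A \emph{law in pseudomonoidal form} is a pseudonatural $\lambda\colon TP\to PT$ with four invertible modifications, listed here beside their families,
\begin{align*}
\om_1&\colon Pu\Rrightarrow\lambda\cdot uP, & \om_1^f&\colon uf\to Sf\,u,\\
\om_2&\colon\lambda\cdot T\eta\Rrightarrow\eta T, & \om_2^a&\colon Sa\to Ta,\\
\om_3&\colon Pm\cdot\lambda T\cdot T\lambda\Rrightarrow\lambda\cdot mP, & \om_3^f&\colon m\,S^2f\to Sf\,m,\\
\om_4&\colon\lambda\cdot T\mu\Rrightarrow\mu T\cdot P\lambda\cdot\lambda P, & \om_4^{g,f}&\colon S(gf)\to Sg\,Sf,
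\end{align*}
such that
\begin{gather}
\om_3^f\,Tu\circ m\,S\om_1^f=1,\tag{W1}\label{W1}\\
Sg\,\om_2^1\circ\om_4^{g,1}=1,\tag{W2}\label{W2}\\
\om_3^f\,Tm\circ m\,S\om_3^f=\om_3^f\,m\circ m\,\om_3^{Sf},\tag{W3}\label{W3}\\
\om_4^{h,g}\,Sf\circ\om_4^{hg,f}=Sh\,\om_4^{g,f}\circ\om_4^{h,gf},\tag{W4}\label{W4}\\
\om_4^{g,f}m\circ\om_3^{gf}=Sg\,\om_3^f\circ\om_3^g\,S^2f\circ m\,\om_4^{Sg,Sf}\circ m\,S\om_4^{g,f}.\tag{W5}\label{W5}
\end{gather}
\end{defn}

For example, at the generic string the four factors on the right of \eqref{W5} are the regions $\om_3P$, $P\om_3$, $\om_4T$ and $T\om_4$ of Walker's diagram. The further axioms imposed in \cite{Mar,MW08} are among the following five.
\begin{gather}
\om_3^f\,u\circ m\,\om_1^{Sf}=1,\tag{W6}\label{W6}\\
\om_2^1\,Sf\circ\om_4^{1,f}=1,\tag{W7}\label{W7}\\
\om_2^a\,m\circ\om_3^a=m\,\om_2^{Ta}\circ m\,S\om_2^a,\tag{W8}\label{W8}\\
\om_4^{g,f}u\circ\om_1^{gf}=Sg\,\om_1^f\circ\om_1^gf,\tag{W9}\label{W9}\\
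\om_2^a\,u\circ\om_1^a=1.\tag{W10}\label{W10}
\end{gather}

\begin{rem}\label{unpack}
Written out, a pseudomonoidal extension is a family of functors $S$ with natural isomorphisms $\om_1,\dots,\om_4$ satisfying \eqref{W1}--\eqref{W10} and
\begin{equation}
\om_2^b\,\om_2^a\circ\om_4^{b,a}=\om_2^{ba}.\tag{W0}\label{W0}
\end{equation}
Indeed, \eqref{W2}, \eqref{W4}, \eqref{W7} and \eqref{W0} say that $S$ is a pseudofunctor extending $T$. Next, \eqref{W9} and \eqref{W10} say that $\om_1$ extends the pseudonaturality of $u$ to $\KK$, and \eqref{W5} and \eqref{W8} say the same of $\om_3$ and $m$. Finally, \eqref{W1}, \eqref{W3} and \eqref{W6} say that the three modifications of $T$ remain modifications on $\KK$. The two pseudomonad axioms involve only pure cells, so they are inherited from $T$.
\end{rem}

\subsection{Decagon definition}

Given $\lambda$, $\om_1$ and $\om_2$, put $\alpha=Pm\cdot\lambda T$ and
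\begin{equation}
f^*=m\,Sf,\qquad\psi^f=m\,\om_1^f,\qquad\xi^k=m\,\om_2^k.\label{star}
\end{equation}

\begin{defn}
A \emph{law in Kleisli-decagon form} consists of $\lambda$, $\om_1$, $\om_2$ as above and an invertible modification
\begin{equation}
\Psi\colon\alpha\cdot T\mu T\cdot TP\alpha\Rrightarrow\mu T\cdot P\alpha\cdot\alpha PT\label{hex}
\end{equation}
such that \eqref{I1} and \eqref{I2} hold, together with
\begin{equation}
\xi^lf^*\circ\Psi^{l,f}=(\xi^lf)^*.\tag{DC2}\label{DC2}
\end{equation}
\end{defn}

The canonical cell omitted from \eqref{DC2} is $(l^Tf)^*\cong l^Tf^*$. In this form Walker writes $\Omega$ for $\Psi$, and labels the first two axioms (D1) and (D2).

\subsection{Pseudoalgebra definition}

\begin{defn}
A \emph{law in pseudoalgebra form} is a pseudonatural $\alpha\colon TPT\to PT$ with invertible modifications $\psi\colon1\Rrightarrow\alpha\cdot uPT$, $\xi\colon\alpha\cdot T\eta T\Rrightarrow\eta T\cdot m$ and $\Psi$ as in \eqref{hex}, whose families satisfy the four axioms of Definition \ref{noitext}.
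\end{defn}

These are Walker's (M1), (M2), (MC1) and (MC2).

\subsection{No-iteration and warping definitions}\label{pasting}

Here $X$ and $Y$ range over generalized objects, that is, pseudofunctors $\II\to\CC$. The 1-cells and 2-cells between them are pseudonatural transformations and modifications. A \emph{pseudo-pasting operator} is a family of functors $(-)^*\colon\CC(X,PTY)\to\CC(TX,PTY)$ commuting with restriction along each $\II'\to\II$ (\emph{whiskering}). It is equipped with natural isomorphisms $\beta^{f,a}$ as in \eqref{constar} (\emph{blistering}), which respect whiskering and composition in $a$.\footnote{In \cite{Walker} the operator is written $(-)^\lambda$, and only naturality of $\beta$ in $f$ is listed. For a law, naturality in $a$ follows from \eqref{R1}, whose proof does not use it.} A \emph{morphism} of such operators is a family of natural transformations respecting whiskering and blistering.

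These operators are equivalent to pseudonatural transformations $\alpha\colon TPT\to PT$, by the Yoneda argument of \cite[Lemma 2.2]{MW10}. With $\alpha=(1_{PT})^*$, whiskering and blistering give an isomorphism of operators $f^*\cong\alpha Y\cdot Tf$, and a morphism is freely determined by its value at $1_{PT}$.

\begin{defn}
A \emph{law in no-iteration form} is a pseudo-pasting operator with natural isomorphisms $\psi^f$, $\xi^k$ and $\Psi^{g,f}$ which respect whiskering and blistering and satisfy the four axioms of Definition \ref{noitext}.

A \emph{law in warping form} is a pseudo-pasting operator with invertible morphisms of operators $\psi$, $\xi$ and $\Psi$, whose components have these same types and satisfy these same axioms.
\end{defn}

In the warping form the axioms are labeled (P1), (P2), (PC1) and (PC2). By the definition of a morphism of operators, the two forms describe the same structure.

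\section{Equivalence of presentations of pseudodistributive laws}\label{equiv}

A \emph{morphism} between two structures of the same kind is a modification $\lambda\Rrightarrow\lambda'$ or $\alpha\Rrightarrow\alpha'$, a morphism of pseudo-pasting operators, or, for extensions, a family of natural transformations between the functors $S$ or $(-)^*$. It must commute with the given cells, and need not be invertible.

\begin{thm}[Walker]\label{main}
For pseudomonads $T$ and $P$ on a 2-category $\CC$, the following categories are equivalent:
\begin{enumerate}
\item laws in pseudomonoidal form;
\item laws in Kleisli-decagon form;
\item laws in pseudoalgebra form;
\item laws in no-iteration form;
\item laws in warping form;
\item compatible extensions of $T$ to the Kleisli bicategory of $P$, in either pseudomonoidal form $(6_{\mathrm m})$ or no-iteration form $(6_{\mathrm n})$.
\end{enumerate}
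\end{thm}

We will construct a diagram of functors
\begin{equation}\label{chain}
\vcenter{\xymatrix{
(1)\ar[r]^{\textnormal{(ii)}}\ar[d]_{\textnormal{(i)}} & (2)\ar[r]^{\textnormal{(iii)}} & (3)\ar[r]^{\textnormal{(iv)}} & (4)\ar@{=}[r]\ar[d]^{\textnormal{(v)}} & (5)\\
(6_{\mathrm m})\ar[rrr]_{\textnormal{(vi)}} & & & (6_{\mathrm n})
}}
\end{equation}
which commutes up to isomorphism. We show that (i) is an equivalence, that (ii)--(v) are fully faithful, and that (vi) is essentially surjective.

\subsection{Redundancy of pseudomonoidal coherence axioms}

\begin{prop}\label{five}
A law in pseudomonoidal form satisfies \eqref{W0} and \eqref{W6}--\eqref{W10}. The resulting functor \textnormal{(i)}, given by $\lambda\mapsto S$, is an equivalence.
\end{prop}

\begin{proof}
By \eqref{W2}, the case $h=g=1$ of \eqref{W4} reads $\om_4^{1,f}=\om_4^{1,f}\circ\om_4^{1,f}$. Hence $\om_4^{1,f}=1$, which is \eqref{W7}, and $S$ is a pseudofunctor. Equivariance gives
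\begin{equation}
\om_4^{f,a}=\om_4^{f,1}\,Ta=1,\qquad\om_4^{b,f}=Tb\,\om_4^{1,f}=1,\label{pure}
\end{equation}
and in particular \eqref{W0}. From now on $\om_4$ is canonical.

The case $g=f=1$ of \eqref{W5} reads $\om_3^1=\om_3^1\circ\om_3^1$. Hence $\om_3^a=\om_3^1\,T^2a=1$, which is \eqref{W8}.

The functor $x\mapsto m\,Sx$ on $\KK(X,TY)$ is faithful, since $m\,\om_1^x\colon x\to m\,Sx\,u$ is a natural isomorphism. By \eqref{W1}, therefore, $\om_1^f$ is the only cell $\nu$ with $\om_3^f\,Tu\circ m\,S\nu=1$. For pure $f$ the canonical cell is a solution, by \eqref{W8}. This proves \eqref{W10}. For $\nu=Sg\,\om_1^f\circ\om_1^gf$, axiom \eqref{W5} and interchange give
\[
\om_3^{gf}\,Tu\circ m\,S\nu=Sg\,(\om_3^f\,Tu\circ m\,S\om_1^f)\circ(\om_3^g\,Tu\circ m\,S\om_1^g)\,Sf=1,
\]
which proves \eqref{W9}. Lastly, let $e$ be the left side of \eqref{W6}. By \eqref{W3} and \eqref{W1},
\begin{align*}
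\om_3^f\circ m\,Se&=(\om_3^f\,Tm\circ m\,S\om_3^f)\,Tu\circ m\,m\,S\om_1^{Sf}\\
&=\om_3^f\circ m\,(\om_3^{Sf}\,Tu\circ m\,S\om_1^{Sf})=\om_3^f.
\end{align*}
So $m\,Se=1$, and $e=1$ by faithfulness.

By Remark \ref{unpack} we have a functor (i). Equations \eqref{pure} say that the constraints \eqref{conS} are
\begin{equation}
Sf\,\om_2^a\circ\om_4^{f,a}\qquad\text{and}\qquad\om_2^b\,Sf\circ\om_4^{b,f}.\label{recS}
\end{equation}
A morphism of extensions therefore commutes with them, and by Yoneda it comes from a unique modification. So (i) is fully faithful.

Given any pseudomonoidal extension, define constraints by \eqref{recS}. The pseudofunctor axioms and \eqref{W0} make $S$ pseudonatural and $\om_2$, $\om_4$ equivariant. The family $\om_1$ is equivariant by \eqref{W9} and \eqref{W10}, and $\om_3$ by \eqref{W5} and \eqref{W8}. By Yoneda, the extension is isomorphic to the image of a law.
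\end{proof}

\subsection{Pentagons to decagons to pseudoalgebras}

\begin{lem}\label{dec}
Given a pseudomonoidal extension, define $(-)^*$, $\psi$ and $\xi$ by \eqref{star}, and put
\begin{equation}
\Psi^{g,f}=m\,\om_3^g\,Sf\circ m\,\om_4^{g^*,f}.\label{Psi}
\end{equation}
Then \eqref{I1}, \eqref{I2} and \eqref{DC2} hold.
\end{lem}

\begin{proof}
Omitting canonical cells, $\xi=1$ and $\Psi^{g,f}=\chi^g\,Sf$, where $\chi^g=m\,\om_3^g$. So \eqref{I1} is \eqref{W1} whiskered by $m$, and \eqref{DC2} follows from \eqref{W8}. Using \eqref{W5} with \eqref{W8}, then interchange, then \eqref{W3}, we find
\begin{align*}
\chi^h\,Sg\,m\circ\chi^{h^*g}
&=m\,\om_3^h\,Sg\,m\circ m\,m\,S^2h\,\om_3^g\circ m\,m\,\om_3^{Sh}\,S^2g\\
&=h^*\chi^g\circ m\,(\om_3^h\,m\circ m\,\om_3^{Sh})\,S^2g\\
&=h^*\chi^g\circ m\,(\om_3^h\,Tm\circ m\,S\om_3^h)\,S^2g\\
&=h^*\chi^g\circ\chi^h\,S(g^*)\circ m\,S(\chi^h\,Sg).
\end{align*}
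Whiskering by $Sf$ gives \eqref{I2}.
\end{proof}

The next lemma shows that three axioms suffice in each of the forms (3), (4) and (5). In \cite{Walker} only the restriction of (MC1) along $u$ is noted to be redundant.

\begin{lem}\label{ic1}
In Definition \ref{noitext}, axiom \eqref{IC1} follows from the other three.
\end{lem}

\begin{proof}
Put $e^k=\xi^ku\circ\psi^k$. Whisker \eqref{IC2} by $u$ and precompose with $\psi^{l^*k}$. By \eqref{K3} on the left and naturality of $\psi$ on the right, this gives $l^Te^k\circ\xi^lk=e^{l^Tk}\circ\xi^lk$. Cancel $\xi^lk$ and take $k=u$. Then $e^l=l^Te^u=1$ by \eqref{K1}.
\end{proof}

We can now define the remaining functors in \eqref{chain}. Formula \eqref{Psi} is a composite of equivariant families, so Lemma \ref{dec} gives (ii). For data of the form \eqref{star}, the cell $\xi$ is canonical. Then \eqref{DC2} says that $\Psi^{l,f}=1$, and \eqref{IC2} is its special case $\Psi^{l,k}=1$. With Lemma \ref{ic1}, this gives both (iii) and (vi). The functor (iv) evaluates the families of a law at generalized 1-cells, and (v) restricts to ordinary objects and forgets $\beta$. Both routes around \eqref{chain} produce \eqref{star} and \eqref{Psi}, so the diagram commutes up to the isomorphism $Pm\cdot\lambda T\cdot Tf\cong m\,Sf$.

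\subsection{Full faithfulness of the changes of presentation}

A morphism induces a 2-cell between the two values of any formal expression. The cells with which it commutes are closed under composition, inversion, whiskering and application of the operator. So it commutes with any cell that is given by a formula in the data it preserves.

\begin{prop}\label{ff}
The functors \textnormal{(ii)}, \textnormal{(iii)}, \textnormal{(iv)} and \textnormal{(v)} are fully faithful.
\end{prop}

\begin{proof}
(ii) It suffices to express the pentagons in terms of the decagon data:
\[
\om_3^g=Sg\,\xi^1\circ\Psi^{ug,1},\qquad\om_4^{g,f}=\Psi^{ug,uf}\circ(\om_1^gf)^*.
\]
Both formulas need only canonical cells of types (a) and (b). To verify them we may omit $\om_4$ too, and then $\Psi^{ug,x}=\om_3^g\,Sx$. The first is now immediate, and the second is \eqref{W1} whiskered by $Sf$.

(iii) Let $\sigma^f\colon m\,Sf\to m\,S'f$ be a morphism between the images of two decagon laws. The case $l=1$ of \eqref{DC2} expresses the canonical cell $(mf)^*\cong mf^*$ in terms of $\xi$ and $\Psi$. Hence $\sigma^{mf}=m\,\sigma^f$. The equivariant family $\tau^f=\sigma^{uf}\colon Sf\to S'f$ therefore satisfies
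\[
m\,\tau^f=\sigma^{muf}=\sigma^f.
\]
It is the only equivariant family to do so, since equivariance implies $\tau^f=m\,Tu\,\tau^f=m\,\tau^{uf}$. For the same reason $\om_1^f=\psi^{uf}$ and $\om_2^a=\xi^{ua}$. So $\tau$ commutes with $\om_1$ and $\om_2$, as well as with $\Psi$.

(iv) This is the Yoneda argument of Subsection \ref{pasting}, since commutation with the three families can be tested at generic strings.

(v) We may assume that the operators have the form $f^*=\alpha Y\cdot Tf$. By Subsection \ref{yoneda}, a natural family indexed by ordinary 1-cells comes from a unique modification $\alpha\Rrightarrow\alpha'$ if it commutes with $\beta$ and $\gamma$. Equations between modifications are checked on components. So it suffices to prove
\begin{gather}
\beta^{g,a}=g^*\xi^{ua}\circ\Psi^{g,ua}\circ(\psi^ga)^*,\label{R1}\\
\gamma^{b,f}\circ(\xi^{ub}f)^*=\xi^{ub}f^*\circ\Psi^{ub,f}.\label{R2}
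\end{gather}
Since $\Psi$ and $\xi$ respect blistering,
\[
\Psi^{g,u}\,Ta\circ\beta^{g^*u,a}=g^*\beta^{u,a}\circ\Psi^{g,ua},\qquad\xi^u\,Ta\circ\beta^{u,a}=\xi^{ua}.
\]
Whisker \eqref{I1} on the right by $Ta$ and precompose with $\beta^{g,a}$. Naturality of $\beta$ in its first variable and these two equations give \eqref{R1}.

Next regard $b$ as a generalized object indexed by the arrow category, and the pair $(u,Tb\,u)$ as a generalized 1-cell with constant source. At this 1-cell, with $f$ constant, $\Psi$ and $\xi$ are modifications. As $Tb\,u\cong ub$, this says
\[
Tb\,\Psi^{u,f}\circ\gamma^{b,u^*f}\circ(\gamma^{b,u}f)^*=\gamma^{b,u}f^*\circ\Psi^{ub,f},\qquad Tb\,\xi^u\circ\gamma^{b,u}=\xi^{ub}.
\]
Whisker \eqref{K2} on the left by $Tb$ and precompose with $\gamma^{b,u^*f}\circ(\gamma^{b,u}f)^*$. Naturality of $\gamma$ and these two equations give \eqref{R2}.
\end{proof}

\subsection{No-iteration extensions to pseudomonoidal extensions}\label{surj}

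Fix a no-iteration extension. A \emph{linear map} is a 1-cell $x\in\KK(TX,TY)$ with natural isomorphisms $\bar x^f\colon(xf)^*\to xf^*$, for all $f$ with target $TX$. Identities are linear, and linear maps compose by $\overline{yx}^f=y\,\bar x^f\circ\bar y^{xf}$. A 2-cell $\sigma\colon x\to y$ is \emph{linear} if
\begin{equation}
\sigma f^*\circ\bar x^f=\bar y^f\circ(\sigma f)^*\label{lin}
\end{equation}
for all $f$. Linear cells are closed under inverses and both compositions.

Each $g^*$ is a linear map by means of $\Psi^{g,f}$. The cells $\tau^*$, $\Psi^{h,g}$ and $\xi^u\colon u^*\to1$ are linear, by naturality, \eqref{I2} and \eqref{K2} respectively. Call a linear map \emph{free} if it is linearly isomorphic to some $g^*$. Thus identities and composites of free maps are free.

\begin{lem}\label{free}
For free maps $x$ and $y$, the assignment $\sigma\mapsto\sigma u$ is a bijection from linear cells $x\to y$ to cells $xu\to yu$. In particular, $\sigma$ is invertible if $\sigma u$ is.
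\end{lem}

\begin{proof}
Since $u^*\cong1$, the case $f=u$ of \eqref{lin} recovers $\sigma$ from $\sigma u$. For surjectivity we may take $x=f^*$ and $y=g^*$. As $\psi$ is a natural isomorphism, every cell $f^*u\to g^*u$ has the form $\tau^*u$.
\end{proof}

Make $k^T$ a free map by transport along $\xi^k$, and likewise $Ta\cong(ua)^T$ and $m\cong1^T$. The canonical cells $(l^Tk)^T\cong l^Tk^T$ and $u^T\cong1$ are then linear, the first by \eqref{IC2}. So is $\tau^T$ for every 2-cell $\tau$ of $\CC$, by naturality of $\xi$. It follows that any composite $x$ of these pure free maps is canonically and linearly isomorphic to $(xu)^T$. By Lemma \ref{coh}, a canonical cell $\sigma$ between two such composites corresponds under these isomorphisms to $(\sigma u)^T$. Hence \emph{all such canonical cells are linear}.

\begin{prop}\label{eso}
The functor \textnormal{(vi)} is essentially surjective.
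\end{prop}

\begin{proof}
Put
\[
Sf=(uf)^*,\qquad\om_1^f=\psi^{uf},\qquad\om_2^a=\xi^{ua}.
\]
Then $Sf$ is free, the cells $S\tau$ and $\om_2^a$ are linear, and \eqref{W10} holds by \eqref{IC1}. Using Lemma \ref{free}, \emph{define} $\om_4$ and $\om_3$ to be the unique linear cells satisfying \eqref{W9} and \eqref{W6}. They are invertible, and natural by uniqueness. Each remaining axiom in Remark \ref{unpack} is an equation between linear cells, so it may be checked after whiskering by $u$.

Do this for the pseudofunctor axioms, precompose with $\om_1$, and apply \eqref{W9} and \eqref{W10}. Both sides of \eqref{W4} become
\[
Sh\,Sg\,\om_1^f\circ Sh\,\om_1^gf\circ\om_1^hgf.
\]
Both sides of \eqref{W2} become $\om_1^g$, both sides of \eqref{W7} become $\om_1^f$, and both sides of \eqref{W0} become $1$. So, with the constraints \eqref{recS}, the cells $\om_2$ and $\om_4$ are now canonical and $\om_1$ is equivariant.

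A linear cell $\sigma\colon m\,Sx\to y$, with $y$ free, is freely determined by
\[
\sigma^\flat=\sigma u\circ m\,\om_1^x\colon x\to yu.
\]
By definition $(\om_3^f)^\flat=1$, and so $(\om_3^f\,Ta)^\flat=1$. Naturality of $\om_1$ gives $(\sigma\circ m\,S\tau)^\flat=\sigma^\flat\circ\tau$. With \eqref{W9} and \eqref{W10}, the operation $\flat$ thus sends the two sides of the last four axioms to the following cells.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
 & \text{left side} & \text{right side}\\ \hline
\text{\eqref{W1}} & \om_1^f & m\,\om_1^{uf}=\om_1^f\\
\text{\eqref{W3}} & \om_3^f & \om_3^f\circ m\,(\om_3^{Sf})^\flat=\om_3^f\\
\text{\eqref{W5}} & 1 & Sg\,(\om_3^f)^\flat\circ(\om_3^g)^\flat\,Sf=1\\
\text{\eqref{W8}} & 1 & m\,\om_1^{Ta}=1
\end{array}
\]
So $S$ is a pseudomonoidal extension.

Let $\kappa^f\colon m\,Sf\to f^*$ be the linear isomorphism with $(\kappa^f)^\flat=\psi^f$. It is natural by uniqueness. Transporting the image of $S$ under (vi) along $\kappa$ gives a no-iteration extension with the original $(-)^*$ and $\psi$, and with some cells $\xi'$ and $\Psi'$. By \eqref{star} and \eqref{Psi}, these are composites of linear cells. Axioms \eqref{IC1} and \eqref{K3} hold in both extensions, so $\xi'u=\xi u$ and $\Psi'u=\Psi u$. By Lemma \ref{free}, $\xi'=\xi$ and $\Psi'=\Psi$. Hence $\kappa$ is an isomorphism onto the given extension.
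\end{proof}

\subsection{Equivalence of all the forms}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{five} and \ref{eso}, the composite $(1)\to(6_{\mathrm n})$ in \eqref{chain} is essentially surjective. By Proposition \ref{ff}, its factors (ii)--(v) are fully faithful. The last factor (v) is therefore an equivalence. Removing it and repeating the argument shows in turn that (iv), (iii) and (ii) are equivalences. So is (i), and the categories (4) and (5) coincide.
\end{proof}

\begin{rem}
One may also read (4) and (5) with $X$ and $Y$ ranging only over ordinary objects. The theorem still holds: (v) is then fully faithful by \eqref{R1} alone, and the equivalence $(3)\to(6_{\mathrm n})$ factors through it.
\end{rem}

\begin{rem}
The equivalence (ii) leaves $\lambda$ unchanged, and both structures transport uniquely along isomorphisms of $\lambda$. So (ii) is an isomorphism of categories. A lemma in \cite[Subsection 5.1]{Walker} asserts such a bijection when only \eqref{W1}, \eqref{W2} are imposed on one side and (D1) on the other, but these axioms are not enough. Take $P=1$, $\lambda=1$ and $T=M\times(-)$ on $\mathbf{Cat}$, where $M$ is the strict monoidal category $\mathbb Z/2\times B(\mathbb Z/2)$. Then $\om_3$ and $\Psi$ are $\mathbb Z/2$-valued functions on $(\mathbb Z/2)^2$ and $(\mathbb Z/2)^3$. For fixed $\om_1$ and $\om_2$, these axioms determine $\om_4$ and half the values of each function. This leaves $4$ choices on one side and $16$ on the other.
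\end{rem}

\end{document}
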